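\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title[A scaling argument for flows of complete curves]{A scaling argument for the shortening and straightening flows of complete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorems of Miura and Rupp on the long-time behavior of infinite-length curves in $\R^n$. It covers the blow-up/convergence dichotomy for the curve shortening flow, the surface diffusion flow and Chen's flow, as well as global existence and asymptotics for the elastic flow and the free elastic flow. Weighted interpolation inequalities and higher-order energy estimates are replaced by Duhamel's formula in the arclength variable and a rescaling. The only result used without proof is the classical short-time theory of parabolic systems.
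\end{abstract}

\maketitle

\section{Introduction}

A family of immersed curves $\gamma\colon[0,T)\times\R\to\R^n$, $n\geq2$, moves by the \emph{curve shortening flow} if
\begin{equation}\label{eq:CSF}
    \partial_t\gamma=\kappa. \tag{CSF}
\end{equation}
We write $\partial_s=|\partial_x\gamma|^{-1}\partial_x$, $\tau=\partial_s\gamma$ and $\kappa=\partial_s\tau$, and we denote by $\nabla_s$ the normal part of $\partial_s$. Together with \eqref{eq:CSF} we study the fourth-order flows
\begin{equation}\label{eq:F}
    \partial_t\gamma=-\nabla_s^2\kappa+\mu|\kappa|^2\kappa+\lambda\kappa+\vartheta\langle\kappa,\nabla_s\kappa\rangle\tau, \tag{F}
\end{equation}
where $\mu,\vartheta\in\R$ and $\lambda\geq0$. The choices $(\mu,\lambda,\vartheta)=(0,0,0)$, $(1,0,3)$, $(-\frac12,0,0)$ and $(-\frac12,1,0)$ give the \emph{surface diffusion flow}, \emph{Chen's flow}, the \emph{free elastic flow} and the \emph{elastic flow}, respectively.

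Miura and Rupp \cite{MR} determined the long-time behavior of these flows for complete curves. They observed that the length, which is infinite, can be replaced by the \emph{direction energy} $D$. This energy and the \emph{bending energy} $B$ are
\[
    D[\gamma]:=\frac12\int_\gamma|\tau-e_1|^2ds,\qquad B[\gamma]:=\frac12\int_\gamma|\kappa|^2ds.
\]
The hardest step in their proof is to show that a bound on $B$ controls all derivatives of the curvature. For this they develop weighted versions of the interpolation inequalities of Dziuk--Kuwert--Sch\"atzle \cite{DKS}, compute the evolution of localized curvature integrals of every order, and run an induction with cutoff functions in time \cite[Sections 5 and 6]{MR}.

The purpose of this paper is to show that none of this machinery is needed. In the arclength variable, the curvature solves a heat equation, or a biharmonic heat equation, with lower-order forcing. Duhamel's formula then improves any unit bound on the curvature and finitely many of its derivatives, provided that $B$ is small. Since magnifying a curve makes $B$ small, the desired control follows by scaling.

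Section~\ref{sec:main} states the theorems and relates the proof to earlier work. Section~\ref{sec:prelim} collects elementary facts, and Section~\ref{sec:energy} derives the energy identities. The scaling argument is in Section~\ref{sec:control}, and the theorems are deduced in Section~\ref{sec:longtime}. Appendix~\ref{sec:local} reduces local well-posedness to the classical parabolic theory.

\section{Main results}\label{sec:main}

We work in the same class of solutions as \cite{MR}. Let $C_b^\infty$ denote the smooth functions which are bounded together with each of their derivatives. A curve $\gamma_0\colon\R\to\R^n$ is \emph{admissible} if $\partial_x\gamma_0\in C_b^\infty(\R)$ and $\inf_\R|\partial_x\gamma_0|>0$. A \emph{solution} on $[0,T)$ always has an admissible initial datum $\gamma_0$ and satisfies
\begin{equation}\label{eq:class}
    \gamma-\gamma_0\in C_b^\infty([0,T']\times\R),\qquad \inf_{[0,T']\times\R}|\partial_x\gamma|>0\qquad\text{for all }T'<T.
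\end{equation}
Each admissible curve generates a unique maximal solution (Proposition~\ref{prop:local}). We let $q$ be the order of the flow, so $q=2$ for \eqref{eq:CSF} and $q=4$ for \eqref{eq:F}. For \eqref{eq:CSF} we put $\lambda=\mu=\vartheta=0$. Finally, we abbreviate
\[
    K:=2B=\int|\kappa|^2ds\in[0,\infty].
\]

\subsection{Curvature control by scaling}

The following estimate takes the place of \cite[Sections 5 and 6]{MR}.

\begin{proposition}\label{prop:smoothing}
    Let $\gamma$ be a solution to \eqref{eq:CSF} or \eqref{eq:F} on $[0,T)$. Let $T'\in(0,T)$, and suppose that $K\leq M<\infty$ on $[0,T']$. Then, for all $m\in\N_0$ and $t\in(0,T']$,
    \[
        \|\partial_s^m\kappa(t)\|_\infty\leq C\big(M+\sqrt\lambda+t^{-1/q}\big)^{m+1},\qquad C=C(m,n,q,\mu,\vartheta).
    \]
\end{proposition}

The tools in its proof are well known in other settings. Rescaling near a maximum goes back, for semilinear heat equations, at least to Giga \cite{Giga}; see White \cite{White} for the mean curvature flow. Hou--Lowengrub--Shelley \cite{HLS} used uniform parametrizations to obtain a principal part with constant coefficients, and Koch--Lamm \cite{KL} treated graphical geometric flows by kernel estimates. On a curve of infinite length, the arclength variable creates a transport term that may grow linearly. We make it harmless by measuring arclength from the point at which the estimate is sought.

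\subsection{Flows of curve shortening type}

By a flow of \emph{shortening type} we mean \eqref{eq:CSF}, or \eqref{eq:F} with $\lambda=0$ and $\mu\geq0$. Complete embedded planar solutions to \eqref{eq:CSF} were studied with maximum principles by Polden \cite{Polden}, Huisken \cite{Huisken} and Chou--Zhu \cite{CZ}. Integral blow-up rates for closed curves are due to Angenent \cite{Angenent}. The next theorem contains \cite[Theorems 2.2 and 7.8]{MR}.

\begin{theorem}\label{thm:shortening}
    Let $\gamma\colon[0,T)\times\R\to\R^n$ be a maximal solution to a flow of shortening type with $D[\gamma_0]<\infty$. Then $t\mapsto D[\gamma(t)]$ is continuous and non-increasing, and the following holds.
    \begin{enumerate}
        \item If $T<\infty$, then $K(t)\geq c(T-t)^{-1/q}$ for all $t\in[0,T)$, where $c=c(q,\mu)>0$.
        \item If $T=\infty$, then, as $t\to\infty$,
        \[
            K(t)\to0,\qquad \|\tau(t)-e_1\|_\infty\to0,\qquad \|\partial_s^m\kappa(t)\|_\infty\to0\quad(m\in\N_0).
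        \]
        Hence $\gamma(t)$, normalized at arbitrary base points, converges locally smoothly to the line $s\mapsto se_1$.
    \end{enumerate}
\end{theorem}

Here, to \emph{normalize} a curve at a base point $x_0\in\R$ means to parametrize it by the signed arclength from $x_0$ and to translate the image of $x_0$ to the origin.

\subsection{Flows of curve straightening type}

Now let $\mu=-\frac12$, $\vartheta=0$ and $\lambda\in\{0,1\}$, and put $E_\lambda:=B+\lambda D$, with $E_0:=B$. For closed curves, global existence was proved in \cite{DKS}. Novaga--Okabe \cite{NO} constructed planar solutions of infinite length. The next theorem contains \cite[Theorems 2.7 and 2.8]{MR}; see \cite{MR2} for later applications.

\begin{theorem}\label{thm:straightening}
    Let $\mu=-\frac12$, $\vartheta=0$, $\lambda\in\{0,1\}$, and let $\gamma_0$ be admissible with $E_\lambda[\gamma_0]<\infty$. Then \eqref{eq:F} has a unique solution $\gamma$ on $[0,\infty)$ with initial datum $\gamma_0$, and $t\mapsto E_\lambda[\gamma(t)]$ is continuous and non-increasing. If $\gamma_0$ is proper, which is automatic for $\lambda=1$, then so is every $\gamma(t)$. Moreover:
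    \begin{enumerate}
        \item If $\lambda=0$, then $\|\partial_s^m\kappa(t)\|_\infty\to0$ as $t\to\infty$ for all $m\in\N_0$. Hence $\gamma(t)$, normalized at arbitrary base points and suitably rotated, converges locally smoothly to a line.
        \item If $\lambda=1$, then for all sequences $t_j\to\infty$ and $x_j\in\R$, a subsequence of the curves $\gamma(t_j)$, normalized at $x_j$, converges locally smoothly. The limit is either the line $s\mapsto se_1$ or, up to a translation and a shift of $s$, a borderline elastica
        \begin{equation}\label{eq:borderline}
            s\mapsto(s-2\tanh s)\,e_1+(2\sech s)\,\nu,\qquad |\nu|=1,\quad \nu\perp e_1.
        \end{equation}
        In both cases its tangent tends to $e_1$ as $s\to\pm\infty$.
    \end{enumerate}
\end{theorem}

\begin{remark}
    Both theorems are due to Miura and Rupp, apart from two small additions: the blow-up bound holds at every time, and the free elastic flow needs no properness assumption. We keep their idea of using $D$ as a Lyapunov functional, which has its origin in \cite{Miura}. Inequality \eqref{eq:KD} and Proposition~\ref{prop:energy} are also theirs, and we reprove them by shortened versions of their arguments. Besides \cite[Sections 5 and 6]{MR}, our proof dispenses with the comparison lemma \cite[Lemma B.1]{MR} and with the general classification of elasticae.
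\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and evolution equations}

We write $\|\cdot\|_2$ for the $L^2(ds)$-norm, which may be infinite, and $D(t)$ for $D[\gamma(t)]$, and similarly for the other energies. The density of $D$ is
\[
    w:=\tfrac12|\tau-e_1|^2=1-\langle\tau,e_1\rangle.
\]
We split the velocity as $W:=\partial_t\gamma=V+\xi\tau$ with $V\perp\tau$. Differentiating $|\partial_x\gamma|$ in time gives (cf.\ \cite[Lemma 2.1]{DKS})
\begin{equation}\label{eq:commutator}
    \partial_t(ds)=h\,ds,\quad \partial_t\partial_s=\partial_s\partial_t-h\partial_s,\quad h:=\langle\partial_sW,\tau\rangle=\partial_s\xi-\langle\kappa,V\rangle.
\end{equation}
Consequently,
\begin{equation}\label{eq:dtkappa}
    \partial_t\tau=\partial_sW-h\tau,\qquad \partial_t\kappa=\partial_s^2W-(\partial_sh)\tau-2h\kappa.
\end{equation}

Let $\cL:=(-\partial_s^2)^{q/2}$. Then $W=-\cL\gamma$ for \eqref{eq:CSF}. For \eqref{eq:F}, using $\nabla_s\kappa=\partial_s\kappa+|\kappa|^2\tau$, we find
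\[
    W=-\cL\gamma+(\vartheta-3)\langle\kappa,\partial_s\kappa\rangle\tau+(\mu-1)|\kappa|^2\kappa+\lambda\kappa.
\]
Say that a quantity has \emph{order $j$} if it is a polynomial in $\lambda$ and the components of $\tau,\kappa,\dots,\partial_s^j\kappa$, with coefficients depending only on $\mu$ and $\vartheta$. The last expression for $h$ in \eqref{eq:commutator} shows that $h$ has order $q-2$. Therefore \eqref{eq:dtkappa} takes the form
\begin{equation}\label{eq:semilinear}
    \partial_t\kappa+\cL\kappa=P,\qquad\text{where $P$ has order $q-1$.}
\end{equation}
Nothing else about $P$ will be used.

\subsection{Curves of finite energy}

Let $\gamma$ be an admissible curve. A square-integrable Lipschitz function tends to zero at infinity. If a function with bounded second derivative tends to zero, then so does its first derivative, by Taylor's formula. Hence, as $|x|\to\infty$,
\begin{equation}\label{eq:ends}
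    \begin{aligned}
        &\tau\to e_1 &&\text{if } D<\infty,\\
        &\partial_s^m\kappa\to0\ \text{ for all }m\in\N_0 &&\text{if } D<\infty\text{ or }K<\infty.
    \end{aligned}
\end{equation}
In particular, $\gamma$ is proper if $D<\infty$.

\begin{lemma}
    If $K<\infty$, then
    \begin{equation}\label{eq:agmon}
        \|\kappa\|_\infty^2\leq K^{1/2}\|\nabla_s\kappa\|_2,\qquad \|\nabla_s\kappa\|_2^2\leq K^{1/2}\|\nabla_s^2\kappa\|_2.
    \end{equation}
    If $D<\infty$, then
    \begin{gather}
        \|\tau-e_1\|_\infty^2\leq\sqrt{2DK},\label{eq:tangent}\\
        K\leq2\sqrt{2D}\,\|\nabla_s\kappa\|_2+D^2\|\nabla_s\kappa\|_2^2.\label{eq:KD}
    \end{gather}
\end{lemma}

\begin{proof}
    A function $\varphi\geq0$ vanishing at both ends satisfies $2\sup\varphi\leq\int|\partial_s\varphi|\,ds$. Taking $\varphi=|\kappa|^2$ and $\varphi=|\tau-e_1|^2$ gives the two supremum bounds. The second inequality in \eqref{eq:agmon} is an integration by parts, with no boundary terms by \eqref{eq:ends}.

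    For \eqref{eq:KD} we may assume $\|\nabla_s\kappa\|_2<\infty$. Integrating
    \[
        |\kappa|^2=\partial_s\langle\tau-e_1,\kappa\rangle-\langle\tau-e_1,\nabla_s\kappa\rangle+w|\kappa|^2
    \]
    yields $K\leq\sqrt{2D}\|\nabla_s\kappa\|_2+D\|\kappa\|_\infty^2<\infty$. By \eqref{eq:agmon}, the last term is at most $\frac12K+\frac12D^2\|\nabla_s\kappa\|_2^2$.
\end{proof}

\section{Gradient flow structures}\label{sec:energy}

The first variations of $D$ and $K$, in pointwise form, are
\begin{align}
    \partial_t(w\,ds)&=\big(\partial_sJ_D-\langle\kappa,V\rangle\big)ds,\label{eq:varD}\\
    \partial_t(|\kappa|^2ds)&=\big(\partial_sJ_K+\langle2\nabla_s^2\kappa+|\kappa|^2\kappa,V\rangle\big)ds,\label{eq:varK}
\end{align}
with the fluxes
\[
    J_D:=\langle W,\tau-e_1\rangle,\qquad J_K:=2\langle\kappa,\nabla_sV\rangle-2\langle\nabla_s\kappa,V\rangle+\xi|\kappa|^2.
\]
Indeed, \eqref{eq:varD} follows from $w\,ds=(|\partial_x\gamma|-\langle\partial_x\gamma,e_1\rangle)dx$. For \eqref{eq:varK}, insert $\partial_sW=\nabla_sV+\xi\kappa+h\tau$ into \eqref{eq:dtkappa} to get
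\[
    \partial_t(|\kappa|^2ds)=\big(2\langle\kappa,\nabla_s^2V\rangle+|\kappa|^2\langle\kappa,V\rangle+\partial_s(\xi|\kappa|^2)\big)ds,
\]
and apply the product rule twice. The next lemma allows us to integrate such identities over the whole curve.

\begin{lemma}\label{lem:balance}
    Let $\gamma$ be a solution on $[0,T)$. Let $f,a,\beta\geq0$ and $J$ be smooth functions, bounded on $[0,T']\times\R$ for each $T'<T$, such that
    \[
        \partial_t(f\,ds)=(\partial_sJ-a+\beta f)\,ds.
    \]
    Put $\cE(t):=\int f\,ds$. Suppose that $\cE(0)<\infty$, and that $J(t,x)\to0$ as $|x|\to\infty$ whenever $\cE(t)<\infty$. Then, for all $t<T$,
    \[
        \cE(t)+\int_0^t\!\!\int a\,ds\,dt'=\cE(0)+\int_0^t\!\!\int\beta f\,ds\,dt'<\infty.
    \]
\end{lemma}

\begin{proof}
    Integration over $[0,t]\times[-R,R]$ gives this identity for the truncated integrals, with the additional term $\int_0^t(J(t',R)-J(t',-R))\,dt'$ on the right. Since $J$ and $\beta$ are bounded, Gronwall's lemma bounds $\int_{-R}^Rf\,ds$ on $[0,T']$ independently of $R$. Thus $\cE$ is bounded on $[0,T']$. As $R\to\infty$, the additional term therefore tends to zero by dominated convergence, and the other terms converge monotonically.
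\end{proof}

Every flux below is a linear combination of $J_K$, $\langle\kappa,\nabla_s\kappa\rangle$ and, only when $\cE$ contains $D$, also $J_D$. Hence the hypothesis on $J$ always holds by \eqref{eq:ends}.

\begin{proposition}\label{prop:energy}
    For a flow of shortening type with $D(0)<\infty$,
    \begin{equation}\label{eq:Ddecay}
        D(t)+\int_0^tI\,dt'=D(0),\qquad
        I:=\begin{cases}
            K & \text{if }q=2,\\
            \int(|\nabla_s\kappa|^2+\mu|\kappa|^4)\,ds & \text{if }q=4.
        \end{cases}
    \end{equation}
    For \eqref{eq:F} with $\mu=-\frac12$ and $E_\lambda(0)<\infty$,
    \begin{equation}\label{eq:Edecay}
        E_\lambda(t)+\int_0^t\|V\|_2^2\,dt'=E_\lambda(0).
    \end{equation}
\end{proposition}

\begin{proof}
    Apply Lemma~\ref{lem:balance} with $\beta=0$. For \eqref{eq:Ddecay}, take $f=w$ and note that $\langle\kappa,V\rangle$ equals $|\kappa|^2$ if $q=2$, and $|\nabla_s\kappa|^2+\mu|\kappa|^4-\partial_s\langle\kappa,\nabla_s\kappa\rangle$ if $q=4$. For \eqref{eq:Edecay}, take $f=\frac12|\kappa|^2+\lambda w$, $J=\frac12J_K+\lambda J_D$ and $a=|V|^2$.
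\end{proof}

Along flows of shortening type $K$ need not decrease, but it cannot double quickly.

\begin{lemma}\label{lem:doubling}
    For a flow of shortening type there is $c_0=c_0(q,\mu)>0$ with the following property. If $K(t_0)\leq M$ for some $M\in(0,\infty)$, then $K\leq2M$ on $[t_0,t_0+c_0M^{-q}]\cap[0,T)$.
\end{lemma}

\begin{proof}
    Put $X:=\nabla_s^2\kappa$ and $Y:=|\kappa|^2\kappa$. The last term in \eqref{eq:varK} is
    \[
        \langle2X+Y,V\rangle=
        \begin{cases}
            2\partial_s\langle\kappa,\nabla_s\kappa\rangle-2|\nabla_s\kappa|^2+|\kappa|^4 & \text{if }q=2,\\
            -|X|^2-|X-(\mu-\frac12)Y|^2+(\mu^2+\frac14)|\kappa|^6 & \text{if }q=4.
        \end{cases}
    \]
    So Lemma~\ref{lem:balance} applies from time $t_0$ on, with $f=|\kappa|^2$ and with $\beta=|\kappa|^2$ or $\beta=(\mu^2+\frac14)|\kappa|^4$. Thus $K$ is finite and locally absolutely continuous on $[t_0,T)$. By \eqref{eq:agmon}, at almost every time,
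    \begin{align*}
        K'&\leq-2\|\nabla_s\kappa\|_2^2+K^{3/2}\|\nabla_s\kappa\|_2 &&\text{if }q=2,\\
        K'&\leq-\|X\|_2^2+(\mu^2+\tfrac14)K^{5/2}\|X\|_2 &&\text{if }q=4.
    \end{align*}
    In both cases, completing the square gives $K'\leq C_0K^{q+1}$ with $C_0=C_0(q,\mu)$. Hence $K$ needs time at least $M/(C_0(2M)^{q+1})$ to reach the value $2M$.
\end{proof}

\section{Global curvature control}\label{sec:control}

In this section $\gamma$ is any solution to \eqref{eq:CSF} or \eqref{eq:F}. Fix an integer $N\geq q-1$ and set
\[
    \rho(t):=\max_{0\leq j\leq N}\|\partial_s^j\kappa(t)\|_\infty^{1/(j+1)}.
\]
By \eqref{eq:class}, $\rho$ is bounded on compact time intervals.

\subsection{Improvement at unit scale}

\begin{lemma}\label{lem:improve}
    There is $\varepsilon=\varepsilon(N,n,q,\mu,\vartheta)\in(0,1]$ such that, if $\lambda\leq1$, and if $\rho\leq1$ and $K\leq\varepsilon$ on $[t_0-1,t_0]\subset[0,T)$, then $\rho(t_0)\leq\frac14$.
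\end{lemma}

\begin{proof}
    Fix $x_0\in\R$, and use $s=\int_{x_0}^x|\partial_x\gamma(t,x')|\,dx'$ as the space variable. Let $k(t,s)$ be the curvature vector in the new variables. By \eqref{eq:commutator}, the time derivative of $s$ at fixed $x$ is $b:=\int_0^sh\,ds'$. Thus \eqref{eq:semilinear} becomes
    \[
        \partial_tk+\cL k=F:=P-b\,\partial_sk\qquad\text{on }[t_0-1,t_0]\times\R,
    \]
    where $\cL$ now has constant coefficients. Since $P$ has order $q-1$ and $\partial_sb=h$ has order $q-2$, the hypotheses $\rho\leq1$ and $\lambda\leq1$ give
    \begin{equation}\label{eq:forcing}
        |\partial_s^lF(t,s)|\leq C(1+|s|)\qquad\text{for }0\leq l\leq N-q+1.
    \end{equation}
    Here and below $C$ depends only on $N,n,q,\mu,\vartheta$.

    Let $G_r(s)=r^{-1/q}G_1(r^{-1/q}s)$ be the kernel of $e^{-r\cL}$. The Fourier transform of $G_1$ is $\zeta\mapsto e^{-\zeta^q}$, so $G_1$ is a Schwartz function, and
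    \begin{equation}\label{eq:kernel}
        \int_\R|\partial_s^iG_r(s)|\,(1+|s|)\,ds\leq Cr^{-(q-1)/q}\qquad\text{for }0\leq i\leq q-1,\ 0<r\leq1.
    \end{equation}
    By \eqref{eq:class}, the functions $k$, $\partial_tk$, $F$ and each of their $s$-derivatives grow at most linearly in $s$, uniformly on $[t_0-1,t_0]$. We may therefore differentiate $G_r*k(t_0-r)$ in $r$ and obtain Duhamel's formula
    \[
        k(t_0)=G_\delta*k(t_0-\delta)+\int_0^\delta G_r*F(t_0-r)\,dr,\qquad0<\delta\leq1.
    \]
    Differentiate it $j\leq N$ times and evaluate at $s=0$. In the first term, put all derivatives on the kernel and use the Cauchy--Schwarz inequality. In the second, put $i=\min\{j,q-1\}$ derivatives on the kernel and the remaining $j-i\leq N-q+1$ on $F$. By \eqref{eq:forcing} and \eqref{eq:kernel},
    \[
        |\partial_s^j\kappa(t_0,x_0)|\leq\|\partial_s^jG_\delta\|_2\,\sqrt\varepsilon+C\delta^{1/q}.
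    \]
    Choose first $\delta$ and then $\varepsilon$ so small that the right-hand side is at most $4^{-N-1}$ for all $j\leq N$. Since $x_0$ is arbitrary, $\rho(t_0)\leq\frac14$.
\end{proof}

\subsection{Rescaling}

For $R>0$, the family $R\gamma(R^{-q}t,x)$ solves the same equation with $\lambda$ replaced by $\lambda/R^2$. This rescaling divides both $\rho$ and $K$ by $R$. Lemma~\ref{lem:improve} therefore says that, whenever $\lambda\leq R^2$ and $R^{-q}\leq t<T$,
\begin{equation}\label{eq:scaled}
    \rho\leq R\ \text{ and }\ K\leq\varepsilon R\ \text{ on }[t-R^{-q},t]\quad\Longrightarrow\quad\rho(t)\leq R/4.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
    Take $N=\max\{m,q-1\}$ and put
    \[
        \omega(t):=M+\sqrt\lambda+t^{-1/q},\qquad A:=\sup_{0<t\leq T'}\frac{\rho(t)}{\omega(t)}<\infty.
    \]
    It suffices to show that $A\leq1/\varepsilon$. Suppose not. Given $t\in(0,T']$, let $R:=2A\omega(t)$. Then $\lambda\leq R^2$ and $R^{-q}\leq t/2$. On $[t/2,t]$ we have $\rho\leq A\omega(t/2)\leq R$ and $K\leq M\leq\varepsilon R$. Hence \eqref{eq:scaled} gives $\rho(t)\leq\frac12A\omega(t)$. Taking the supremum over $t$ yields $A\leq A/2$, a contradiction.
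\end{proof}

\begin{corollary}\label{cor:continuation}
    If $\gamma$ is maximal and $K$ is bounded on $[t_0,T)$ for some $t_0<T$, then $T=\infty$.
\end{corollary}

\begin{proof}
    Suppose that $T<\infty$. By \eqref{eq:class} and Proposition~\ref{prop:smoothing}, applied from time $t_0$ on, each $\partial_s^m\kappa$ is bounded on $[0,T)\times\R$. So are $\partial_s^mh$ and $\partial_s^mW$. By \eqref{eq:commutator}, the function $\ell:=\log|\partial_x\gamma|$ satisfies
    \[
        \partial_t\partial_s^m\ell=\partial_s^mh+\sum_{j=1}^mc_{m,j}\,\partial_s^j\ell\qquad(m\in\N_0)
    \]
    with bounded functions $c_{m,j}$. Induction and Gronwall's lemma bound every $\partial_s^m\ell$. Since $\partial_x=e^\ell\partial_s$ and $\partial_t\gamma=W$, it follows that \eqref{eq:class} holds up to $T'=T$. Thus $\gamma(T)$ is admissible, and Proposition~\ref{prop:local} continues the solution past $T$. The continuation is smooth across $t=T$, because the equation expresses time derivatives through space derivatives. This contradicts maximality.
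\end{proof}

\section{Long-time behavior}\label{sec:longtime}

\subsection{Blow-up and convergence for flows of shortening type}

\begin{proof}[Proof of Theorem~\ref{thm:shortening}]
    The assertion on $D$ follows from \eqref{eq:Ddecay}.

    (i) Let $t<T<\infty$ and $M:=(c_0/(T-t))^{1/q}$. If $K(t)\leq M$, then $K\leq2M$ on $[t,T)$ by Lemma~\ref{lem:doubling}, contrary to Corollary~\ref{cor:continuation}. So $K(t)>M$.

    (ii) By \eqref{eq:Ddecay}, $\int_{t-1}^tI\,dt'\to0$ as $t\to\infty$. Moreover, $K\leq C(I+\sqrt I)$ with $C$ depending only on $D(0)$; this is trivial for $q=2$ and follows from \eqref{eq:KD} for $q=4$. Hence $\int_{t-1}^tK\,dt'\to0$.

    Fix any $M>0$ with $c_0M^{-q}\geq1$. For all large $t$ there is $t_0\in[t-1,t]$ with $K(t_0)\leq M$, and then $K(t)\leq2M$ by Lemma~\ref{lem:doubling}. Thus $K(t)\to0$. Now \eqref{eq:tangent} gives $\|\tau-e_1\|_\infty\to0$, and Proposition~\ref{prop:smoothing}, applied on $[t/2,t]$, gives
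    \[
        \|\partial_s^m\kappa(t)\|_\infty\leq C\Big(\sup_{[t/2,t]}K+(t/2)^{-1/q}\Big)^{m+1}\to0.\qedhere
    \]
\end{proof}

\subsection{Global existence and convergence for the elastic flows}

Stationary curves of finite energy can be read off from the classical first integral of the elastica equation (cf.\ \cite{LS}).

\begin{lemma}\label{lem:elastica}
    Let $\lambda\in\{0,1\}$, and let $\gamma$ be an admissible unit-speed curve with $E_\lambda[\gamma]<\infty$ and $\nabla_s^2\kappa+\frac12|\kappa|^2\kappa-\lambda\kappa=0$. If $\lambda=0$, then $\gamma$ is a line. If $\lambda=1$, then either $\tau\equiv e_1$, or $\gamma$ is given by \eqref{eq:borderline} up to a translation and a shift of $s$.
\end{lemma}

\begin{proof}
    The equation says that $\nabla_s\kappa+(\frac12|\kappa|^2-\lambda)\tau$ is constant. Letting $s\to\infty$ and using \eqref{eq:ends}, we find
    \[
        \nabla_s\kappa+(\tfrac12|\kappa|^2-\lambda)\tau=-\lambda e_1.
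    \]
    The tangential component reads $|\kappa|^2=2\lambda w$, which settles the case $\lambda=0$. For $\lambda=1$, substituting into $\partial_s^2\tau=\nabla_s\kappa-|\kappa|^2\tau$ gives
    \begin{equation}\label{eq:pendulum}
        \partial_s^2\tau=(1-3w)\tau-e_1,\qquad w=1-\langle\tau,e_1\rangle.
    \end{equation}
    Hence $\partial_s^2w=4w-3w^2$, and by \eqref{eq:ends} this integrates to $(\partial_sw)^2=2w^2(2-w)$. Unless $w\equiv0$, the function $w$ has a positive maximum, say at $s=0$, and then $w(0)=2$. This means that $\tau(0)=-e_1$ and $\partial_s\tau(0)=-2\nu$ for a unit vector $\nu\perp e_1$. The tangent of \eqref{eq:borderline} solves \eqref{eq:pendulum} with these initial values, as one checks using $\sech''=\sech-2\sech^3$. Uniqueness for ordinary differential equations finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straightening}]
    Let $\gamma$ be the unique maximal solution. By \eqref{eq:Edecay}, $E_\lambda$ is continuous and non-increasing, and $K\leq2E_\lambda(0)$. So $T=\infty$ by Corollary~\ref{cor:continuation}. Properness is preserved because $\gamma(t)-\gamma_0$ is bounded, and for $\lambda=1$ it holds initially by \eqref{eq:ends}.

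    By Proposition~\ref{prop:smoothing}, each $\partial_s^m\kappa$ is bounded on $[1,\infty)\times\R$. By \eqref{eq:commutator} and \eqref{eq:dtkappa}, there is then $L>0$ with $|\partial_tV|,|\partial_sV|\leq L$ on this set. If $|V(t,x)|=3\eta$ with $t\geq1$, then at each time in $[t,t+\eta/L]$ we have $|V|\geq\eta$ on an arc of length $\eta/L$. Hence
    \[
        \eta^4\leq L^2\int_t^\infty\|V\|_2^2\,dt',
    \]
    and \eqref{eq:Edecay} shows that $\|V(t)\|_\infty\to0$.

    Let $t_j\to\infty$ and $x_j\in\R$. By the Arzel\`a--Ascoli theorem, a subsequence of the curves $\gamma(t_j)$, normalized at $x_j$, converges locally smoothly to an admissible unit-speed curve. The limit has $V=0$, and it has finite energy $E_\lambda$ by Fatou's lemma. Lemma~\ref{lem:elastica} now gives (ii).

    If $\lambda=0$, the limit is a line, so $\partial_s^m\kappa(t_j,x_j)\to0$ along the subsequence. Since $t_j$ and $x_j$ are arbitrary, $\|\partial_s^m\kappa(t)\|_\infty\to0$. Rotating the tangent at the base point to $e_1$ gives the remaining claim in (i).
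\end{proof}

\appendix

\section{Local well-posedness}\label{sec:local}

We use the following classical theorem; see \cite[Chapter III]{Eidelman}. It also results from the Schauder estimates in \cite{Solonnikov} and the contraction principle, applied to the bounded unknown $u-u_0$. The same short-time theory is taken as given in \cite[Appendix A]{MR}. We write $\mathbf{j}u:=(\partial_xu,\dots,\partial_x^{q-1}u)$.

\begin{theorem}\label{thm:classical}
    Let $U\subset(\R^d)^{q-1}$ be open. Let $\alpha>0$ be a scalar function and $f$ an $\R^d$-valued function on $[0,T_0]\times\R\times U$. Suppose that $\alpha$, $1/\alpha$ and $f$ belong to $C_b^\infty([0,T_0]\times\R\times U')$ for each open $U'\Subset U$. Let $u_0\colon\R\to\R^d$ satisfy $\partial_xu_0\in C_b^\infty(\R)$ and $\mathbf{j}u_0(\R)\Subset U$. Then, for all small $T'>0$, the problem
    \[
        \partial_tu+\alpha(t,x,\mathbf{j}u)(-\partial_x^2)^{q/2}u=f(t,x,\mathbf{j}u),\qquad u(0)=u_0,
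    \]
    has exactly one solution with $u-u_0\in C_b^\infty([0,T']\times\R)$ and $\mathbf{j}u([0,T']\times\R)\Subset U$.
\end{theorem}

The passage to the geometric flow is DeTurck's trick \cite{DeTurck}. For uniqueness we use the analogue of Hamilton's harmonic map argument \cite{Hamilton}, in which the equation for the reparametrization is here linear.

\begin{proposition}\label{prop:local}
    For every admissible $\gamma_0$, each of \eqref{eq:CSF} and \eqref{eq:F} has a solution on some interval $[0,T)$. Two solutions with the same initial datum agree as long as both exist.
\end{proposition}

\begin{proof}
    For an immersed curve $u$, let $W[u]$ be the right-hand side of the flow. Let $Z[u]:=-\cL x$ be the result of applying the operator $-\cL$ of $u$ to the coordinate function $x$. Modulo smooth functions of $\mathbf{j}u$,
    \[
        W[u]\equiv-\frac{\big((-\partial_x^2)^{q/2}u\big)^\perp}{|\partial_xu|^q},\qquad
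        Z[u]\,\partial_xu\equiv\frac{\big\langle(-\partial_x^2)^{q/2}u,\tau\big\rangle\,\tau}{|\partial_xu|^q}.
    \]
    Hence Theorem~\ref{thm:classical}, with $U=\{\partial_xu\neq0\}$ and $\alpha=|\partial_xu|^{-q}$, applies to
    \begin{equation}\label{eq:deturck}
        \partial_tu=W[u]-Z[u]\,\partial_xu,\qquad u(0)=\gamma_0.
    \end{equation}
    Its solution has $Z[u]\in C_b^\infty$. So the ordinary differential equation
    \begin{equation}\label{eq:ode}
        \partial_t\psi=Z[u](t,\psi),\qquad\psi(0,x)=x,
    \end{equation}
    has a unique solution, and this solution satisfies $\psi-x\in C_b^\infty$ and $\inf\partial_x\psi>0$. By the chain rule, $\gamma(t,x):=u(t,\psi(t,x))$ solves $\partial_t\gamma=W[\gamma]$ in the class \eqref{eq:class}.

    Conversely, let $\gamma$ be any solution. Use Theorem~\ref{thm:classical} to solve the linear equation $\partial_t\psi=-\cL\psi$ with $\psi(0,x)=x$, where $\cL$ is now taken along $\gamma$. For a short time $\partial_x\psi\geq\frac12$, so we may define $u$ by $u(t,\psi(t,x))=\gamma(t,x)$. Since $\cL$ is invariant under reparametrization, $\psi$ solves \eqref{eq:ode}. Hence $u$ solves \eqref{eq:deturck} in the class of Theorem~\ref{thm:classical}. Thus $\gamma_0$ determines first $u$, then $\psi$, and then $\gamma$ for a short time. Repeating this argument at the last time up to which two solutions agree proves uniqueness.
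\end{proof}

\end{document}
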